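# Optimal Bond Dimension of Entanglement Renormalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multiscale entanglement renormalization ansatz (MERA) is a tensor network designed for the ground states of critical quantum chains. How large its bond dimension $\chi$ must be to reach a given accuracy has remained open, even for free fermions. We settle this question for the critical XX chain. For $N$ spins and a global error $\varepsilon$, the smallest possible value of $\log\chi$ is, up to absolute constant factors, $\min\{N,\sqrt{\log(N/\varepsilon)}\}$. At fixed accuracy, $\chi$ is thus unbounded but grows more slowly than any power of $N$, whereas matrix product states require a power of $N$. The proof uses the fact that vanishing moments suppress the long-range part of the covariance of the chain. We also prove that Selesnick's common-factor dual-tree filters of minimal length exist at all orders, and that the associated scale-invariant circuits have an error exponentially small in their depth.

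**Keywords.** Dual-tree, wavelets, Hilbert transform, covariance, vanishing moments, tensor networks, entanglement renormalization, free fermions.

## I. Introduction

Tensor networks describe quantum states of many spins with few parameters. Their cost is governed by the dimension $\chi$ of their internal bonds. Matrix product states are the simplest example. Verstraete and Cirac [1] showed that they approximate the critical XX chain with $\chi$ polynomial in the length $N$, and polynomial growth cannot be avoided. Vidal introduced the MERA [2] to overcome this limitation. It is a multiresolution network, in which short-range entanglement is removed before each decimation.

Two questions arise when such a network is used at criticality:

1. *bond dimension*: which $\chi$ is necessary and sufficient for an error $\varepsilon$?
2. *depth*: if one local circuit is repeated at all scales, does the error decrease exponentially with the depth of this circuit?

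For the first question, numerical energy errors have been fitted by powers of $\chi$ [3]. The best rigorous upper bound known to us is the polynomial one inherited from [1], which shows no advantage over matrix product states.

For the second question, Kim and Swingle [4] proposed an exponential law. Evenbly and White [5] related the circuits to wavelets. Haegeman *et al.* [6] and Witteveen *et al.* [7] then bounded the error in terms of the quality of an approximate Hilbert pair of wavelets. The improvement of this quality along Selesnick's family [8] was observed numerically. Achard *et al.* [9] quantified the analyticity of this family and proved that the filters exist if their length is left free. To our knowledge, existence at the minimal length had only been checked numerically.

Chaux, Pesquet and Duval [10] study noise in dual-tree decompositions. They express the covariance between the two trees through a Hilbert kernel, and show that each vanishing moment accelerates its decay. We use a similar decay estimate, with a fixed relative separation and a growing number of moments. It allows us to cut the chain, at every scale, into blocks whose correlations with the exterior have exponentially decaying singular values. This leads to our main result (Proposition 7): the least bond dimension satisfies

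$$\log\chi(N,\varepsilon)\asymp\min\Big\{N,\sqrt{\log(N/\varepsilon)}\Big\}.$$

Section II recalls the model and its relation to dual trees. Section III builds an exact network with weakly entangled bonds. Section IV derives the two bounds on $\chi$, and Section V answers the second question. Section VI concludes. Most proofs are given in the appendices.

The following notation is used. The letters $c,C$ denote positive absolute constants, which may change from line to line, and $\asymp$ means equality up to such factors. Intervals consist of integers, $1_I$ is the coordinate projection onto $I$, and all projections are orthogonal. The singular values of a matrix $M$ are $s_1(M)\ge s_2(M)\ge\cdots$. We write $M\approx M'$ when

$$s_k(M-M')\le Ce^{-ck}\qquad\text{for all }k\ge1 .$$

This relation is preserved by adjoints and by multiplication by matrices of bounded norm. It is also preserved by a bounded number of additions, since $s_{k+l-1}(M+M')\le s_k(M)+s_l(M')$.

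## II. Dual trees and entanglement renormalization

### A. The critical chain

Consider $N$ qubits and their Jordan–Wigner fermions $c_1,\dots,c_N$. The XX chain with free ends has the Hamiltonian $\sum_{x,y}h(x,y)c_x^*c_y$, where $h(x,y)=-1$ if $|x-y|=1$ and $0$ otherwise. The eigenvectors of $h$ are $x\mapsto\sin(\pi kx/(N+1))$, with eigenvalues $-2\cos(\pi k/(N+1))$, $1\le k\le N$.

Let $\Omega_\nu$ be the Slater determinant of the first $\nu$ modes. For even $N$, the ground state is $\Omega=\Omega_{N/2}$. Other values of $\nu$ correspond to a magnetic field. The covariance $\langle c_y^*c_x\rangle$ is the projection $P$ onto the filled modes:

$$P(x,y)=d(x-y)-d(x+y),\qquad d(t)=\frac{\sin\kappa t}{\sigma(t)},\tag{1}$$

where $\kappa=\pi(\nu+\frac12)/(N+1)$ and $\sigma(t)=(2N+2)\sin\frac{\pi t}{2N+2}$. For complex $t$,

$$|\sigma(t)|\ge2\operatorname{dist}\big(\operatorname{Re}t,(2N+2)\mathbb Z\big).\tag{2}$$

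For real $x,y$ between $1$ and $N$, both $x-y$ and $x+y$ are at distance at least $|x-y|$ from $(2N+2)\mathbb Z$. In particular, $|P(x,y)|\le1/|x-y|$.

We use three standard facts (see e.g. [11]).

- **(F1)** Slater determinants obey Wick's rule. A parity-preserving operator on the qubits of an interval is an even polynomial in the fermions of this interval.
- **(F2)** A unitary $U$ of $\mathbb C^N$ induces a unitary $\Gamma(U)$ of the qubits, which changes the covariance into $UPU^*$. If $U$ is the identity outside an interval, $\Gamma(U)$ acts only on the qubits of this interval.
- **(F3)** Let $\lambda_i$ be the eigenvalues of the covariance restricted to an interval. The reduced state of this interval is unitarily equivalent to $\bigotimes_i\operatorname{diag}(\lambda_i,1-\lambda_i)$.

For the infinite half-filled chain, the covariance is $P_\infty(x,y)=\frac{\sin(\pi(x-y)/2)}{\pi(x-y)}$. Hence

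$$2P_\infty(2a,2b+1)=\frac{(-1)^{b-a}}{\pi(b-a+\frac12)}.\tag{3}$$

This is the cross-correlation of the primal and dual Shannon scaling functions computed in [10]. Thus $2P_\infty$ is the covariance of the interleaved primal and dual approximation coefficients of a unit white noise.

### B. The network

Let $N=2^n\ge2$. A (binary) MERA has levels $j=n,\dots,0$. Level $j$ is a row of $N/2^j$ sites, each a finite-dimensional Hilbert space, and level $0$ consists of the qubits. One starts from a unit vector at level $n$. The passage from level $j+1$ to level $j$ has two steps.

1. Each site is mapped by an isometry into two *intermediate sites of level $j$*.
2. Each pair of adjacent intermediate sites with different parents is mapped by an isometry, called a disentangler, into two sites of level $j$. The two end sites are left unchanged.

The output is a unit vector $\Psi$. The MERA has bond dimension $\chi$ if all sites, intermediate or not, have dimension at most $\chi$. The tensors are otherwise arbitrary. We denote by $\chi(N,\varepsilon)$ the least $\chi\ge2$ for which $\|\Psi-\Omega\|\le\varepsilon$ can be achieved.

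## III. Second-order moments of the renormalized sites

In this section $\nu$ is arbitrary, and no constant depends on $N$, $\nu$ or the scale $r$.

### A. Effect of vanishing moments

**Proposition 1.** *Let $N$ and $r$ be positive integers.*

*(i) If $I$ is an interval of at most $32r$ sites and $Y$ is a set of sites at distance at least $r$ from $I$, then $1_YP1_I\approx0$.*

*(ii) Let $W=(x-4r,x+4r]\subset[1,N]$ and $X=(x-2r,x+2r]$. For a suitable particle number, the covariance $P'$ of the chain with sites $W$, extended by zero, satisfies $(P-P')1_X\approx0$.*

*Proof.* See Appendix A. ∎

The reason is that both matrices have norm $O(2^{-q})$ on signals having, locally, $q$ vanishing moments at the frequencies $\pm\kappa$.

### B. Soft cuts

A sharp cut $1_{[1,x]}$ severs correlations at all scales below $r$. These can be spared by spreading the cut over $2r$ sites.

**Proposition 2.** *In the setting of Proposition 1(ii), there is a projection $F$ of rank $x$ such that*

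$$1_{[1,x-r]}\le F\le1_{[1,x+r]},\qquad[F,P]\,1_X\approx0.\tag{4}$$

*Proof.* See Appendix B. ∎

This may be viewed as a quantitative lattice form of the split property of quantum field theory [12]. It is important that $F$ is exactly local, because cuts at consecutive scales can then be related by disentanglers.

**Proposition 3.** *Let $N=2^n$. The state $\Omega_\nu$ is exactly a MERA in which every site of level $j$, intermediate or not, consists of $2^j$ qubits. The reduced state $\rho$ of every site satisfies*

$$\operatorname{tr}\rho^\alpha\le e^{C_0/\alpha},\qquad0<\alpha\le1,\tag{5}$$

*where $C_0$ is an absolute constant.*

*Proof.* See Appendix C. ∎

The bonds of this network are large, but their entanglement is bounded uniformly in the scale.

## IV. Asymptotic behaviour of the bond dimension

We first truncate each bond to its $\chi$ most probable states.

**Proposition 4.** *For $N=2^n$, $0\le\nu\le N$ and $\chi\ge C$, there is a MERA of bond dimension $\chi$, with unitary disentanglers, such that*

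$$\|\Psi-\Omega_\nu\|\le20N\,e^{-c(\log\chi)^2}.$$

*Proof.* See Appendix D. ∎

For the converse, we need to know that no localized mode is too close to being filled or empty.

**Proposition 5.** *Let $\nu=N/2$. Let $v$ be a unit vector supported in an interval of $\ell$ sites, with at least $\ell+1$ further sites on each side. Then $\|Pv\|$ and $\|(1-P)v\|$ are at least $2^{-3\ell-2}$. The same holds for $P_\infty$.*

*Proof.* Let $p$ be the monic Chebyshev polynomial of degree $\ell+1$ for the real segment $[0,2]$. Then $|p|\le2^{-\ell}$ on $[0,2]$ and $|p|\le4^{\ell+1}$ on $[-2,2]$. Since $P$ is the negative spectral projection of $h$,

$$\|p(h)v\|\le2^{-\ell}+4^{\ell+1}\|Pv\|.$$

The ends of the chain do not affect $p(h)v$. Its generating function is therefore $p(-z-z^{-1})V(z)$, where $V(z)=\sum_xv(x)z^x$.

The $L^2$ norm on the unit circle dominates the Mahler measure $\mathsf M$, which is multiplicative. The first factor has $\mathsf M\ge1$, since its leading coefficient is $\pm1$. For the second, Mahler's coefficient inequality gives $1\le\sum_x|v(x)|\le2^{\ell-1}\mathsf M(V)$. Hence $\|p(h)v\|\ge2^{1-\ell}$, which proves the first bound. Replacing $h$ by $-h$ proves the second. ∎

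Every local configuration thus has positive probability in $\Omega$. A MERA, in contrast, forbids some configuration on every interval of length $C\log\chi$.

**Proposition 6.** *Let $\Psi$ be a MERA of bond dimension $\chi\ge2$. Set $\ell=\lceil64\log_2\chi\rceil$ and $m=\lfloor N/\ell\rfloor-4$. If $N\ge5\ell$, then*

$$\|\Psi-\Omega\|^2\ge2^{-7\ell^2},\qquad|\langle\Omega,\Psi\rangle|^2\le3\cdot2^{15\ell^2}\,\frac{1+\log m}{m}.\tag{6}$$

*Proof.* See Appendix E. ∎

We can now state the main result.

**Proposition 7.** *For all $N=2^n\ge2$ and $0<\varepsilon\le1$,*

$$c\min\Big\{N,\sqrt{\log(N/\varepsilon)}\Big\}\le\log\chi(N,\varepsilon)\le C\min\Big\{N,\sqrt{\log(N/\varepsilon)}\Big\}.$$

*Proof.* The upper bound follows from Propositions 3 and 4. For the lower bound, let $\|\Psi-\Omega\|\le\varepsilon$ and take $\ell$ as in Proposition 6. If $N<5\ell$, then $\log\chi\ge cN$. Otherwise, the first inequality in (6) gives $\log(1/\varepsilon)\le C\ell^2$. Since $|\langle\Omega,\Psi\rangle|\ge1/2$, the second gives $\log N\le C\ell^2$. ∎

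Two consequences deserve mention.

First, the gain is due to the disentanglers. A matrix product state, or a MERA without disentanglers, has Schmidt rank at most $\chi$ across the middle of the chain. By (F3), its squared overlap with $\Omega$ is at most $\chi\exp(-\sum_i\lambda_i(1-\lambda_i))$. By (1),

$$\sum_i\lambda_i(1-\lambda_i)=\sum_{x\le N/2<y}P(x,y)^2\ge c\log N.$$

These networks therefore need $\chi\ge N^c/4$ already for $\varepsilon=1$.

Second, tile the infinite chain with copies of the network of Proposition 4, with $N$ of order $e^{c(\log\chi)^2/2}$. The error in the energy per site is $O(1/N+\|\Psi-\Omega\|)$, so it decays faster than any power of $\chi$. When the tensors may depend on position, a power law therefore cannot be the asymptotic behaviour.

## V. A wavelet family example

We now turn to the depth of scale-invariant circuits, for which a dual tree is used directly.

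### A. Common-factor filters

Let $z=e^{i\omega}$. For $L\ge1$, set $A(z)=\sum_{k=0}^L\binom{2L+1}{2k}z^k$ and $\widetilde A(z)=z^LA(1/z)$, so that

$$A(w^2)\pm w\widetilde A(w^2)=(1\pm w)^{2L+1}.\tag{7}$$

Selesnick's low-pass filters [8] with $K$ vanishing moments are

$$H_0(\omega)=B(z)(1+z)^K\widetilde A(z),\qquad G_0(\omega)=B(z)(1+z)^KA(z).$$

They have the same modulus. The common factor $B$ must ensure that

$$|H_0(\omega)|^2+|H_0(\omega+\pi)|^2=2.\tag{8}$$

**Proposition 8.** *For all $K,L\ge1$, there is a real polynomial $B$ of degree less than $K+L$ satisfying (8). When $K=L$, we have, with $\eta=3(0.95)^L$,*

$$|G_0(\omega)-e^{i\omega/2}H_0(\omega)|\le\eta\quad(|\omega|\le\pi),\qquad|H_0(\omega)|\le\eta\quad\Big(\tfrac{2\pi}3\le|\omega|\le\pi\Big).\tag{9}$$

*Proof.* See Appendix F. ∎

### B. The associated circuit

Take $K=L$. The high-pass filters are $H_1(\omega)=z^{4L-1}\overline{H_0(\omega-\pi)}$ and $G_1(\omega)=z^{4L-1}\overline{G_0(\omega-\pi)}$. Let $S_F$ be the operator $\widehat v(\omega)\mapsto F(\omega)\widehat v(2\omega)$ on $\ell^2(\mathbb Z)$, where $\widehat v(\omega)=\sum_kv(k)z^k$. The primal and dual wavelets of level $j$ are the columns of

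$$W_j=S_{H_0}^{j-1}S_{H_1},\qquad W_j^{\mathrm H}=S_{G_0}^{j-1}S_{G_1}.$$

Following [5], [6], multiply the sites $2a$ and $2a+1$ by $(-1)^a$. Put the primal tree on the even sites and the dual tree on the odd ones. Fill the modes $(W_je_k,W_j^{\mathrm H}e_k)/\sqrt2$ for $1\le j\le J$ and $k\in\mathbb Z$, where $(e_k)$ is the canonical basis.

By the lattice factorization of two-band para-unitary filter banks, this state is prepared by $J$ identical layers, each a local circuit of depth $O(L)$ [5], [6]. Let $P_J$ be its covariance.

**Proposition 9.** *For all $J,L\ge1$,*

$$\sup_{x,y}|P_J(x,y)-P_\infty(x,y)|\le2^{(1-J)/2}+Ce^{-cL}.$$

*Conversely, if $H_0$ and $G_0$ are any polynomials in $z$ of degree less than $4L$, both satisfying (8), this supremum is at least $e^{-CL}$.*

*Proof.* See Appendix G. ∎

By Wick's rule, the upper bound extends to correlation functions of any fixed order, up to a constant factor.

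## VI. Conclusion

We have determined the logarithm of the optimal MERA bond dimension for the critical XX chain up to constant factors, uniformly in the length and the accuracy. We have also proved the exponential accuracy of scale-invariant dual-tree circuits. The two constructions differ: the tensors attaining the optimal bond dimension depend on position and need not be Gaussian.

The best constants remain unknown, and interacting chains are not covered. The truncation argument applies to any state for which Proposition 3 can be established.

## Appendix A. Proof of Proposition 1

We begin with a general observation. Let $M$ have its columns indexed by an interval $I$ of at most $32r$ sites, and suppose that

$$M(u,y)=\sum_\pm e^{\pm i\kappa y}a_\pm(u,y).$$

Assume that $a_\pm(u,\cdot)$ is holomorphic within distance $r/2$ of the real segment spanned by $I$. Assume also that it is bounded there by $\beta(u)$, with $\sum_u\beta(u)^2\le C/r$. Then $M\approx0$.

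Indeed, divide the segment into at most $64$ pieces of length at most $r/2$. On each piece, replace $a_\pm(u,\cdot)$ by its first $q$ Taylor terms at the midpoint. The resulting matrix has rank at most $128q$. By Cauchy's estimates, each entry changes by at most $2^{2-q}\beta(u)$. The Hilbert–Schmidt norm of the change is at most $C2^{-q}$, so $s_{128q+1}(M)\le C2^{-q}$.

For (i), expand the numerators in (1) into exponentials. By (2), $|\sigma(u\pm y)|\ge2(\operatorname{dist}(u,I)-r/2)\ge\operatorname{dist}(u,I)$ for $u\in Y$. We can therefore take $\beta(u)=1/\operatorname{dist}(u,I)$.

For (ii), the rows outside $W$ are covered by (i). Let primes refer to the chain $W$, and choose its particle number so that $|\kappa'-\kappa|\le\pi/(16r+2)$. It suffices to obtain $\beta(u)=C/r$ for $u\in W$, with $I=X$.

Since $X$ is at distance at least $2r$ from the ends of both chains, (2) gives this bound for the two terms depending on $u+y$. The additional factor due to $\kappa'-\kappa$ is holomorphic and bounded.

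For the terms depending on $t=u-y$, we have $|t|\le8r$ and

$$d(t)-d'(t)=\sum_\pm\frac{\pm e^{\pm i\kappa t}}{2i}\left(\frac1{\sigma(t)}-\frac{e^{\pm i(\kappa'-\kappa)t}}{\sigma'(t)}\right).$$

The poles at $0$ cancel, so the parentheses are holomorphic on $|t|\le8r$. On the boundary circle, $|\sigma|$ and $|\sigma'|$ are at least $2|t|$, because $|\sin\zeta|\ge2|\zeta|/\pi$ for complex $|\zeta|\le\pi/2$. The maximum principle bounds the parentheses by $C/r$. ∎

## Appendix B. Proof of Proposition 2

We first work in $\mathbb C^W$. Write $1=a+m+z$, where $m=1_{(x-r,x+r]}$, and $a$ and $z$ project onto the $3r$ sites on its left and on its right. Let $b$ project onto the left half of $W$. Proposition 1(i), applied to $P'$, gives

$$(1-b)P'a\approx0,\qquad bP'z\approx0.$$

Set $S=2P'-1$ and $\bar b=(b+SbS)/2$. Then $0\le\bar b\le1$, $\bar b$ commutes with $P'$, and

$$(1-\bar b)a=S(1-b)P'a\approx0,\qquad\bar bz=SbP'z\approx0.\tag{10}$$

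Choose a common orthonormal eigenbasis of $\bar b$ and $P'$. Let $E_0$ project onto $4r$ of its vectors with the largest eigenvalues of $\bar b$. Then $[E_0,P']=0$.

The quadratic form of $\bar b$ is at least $1/2$ on unit vectors in the range of $b$, and at most $1/2$ on those in its kernel. Both spaces have dimension $4r$. By the min-max principle, $\bar b\ge1/2$ on the range of $E_0$ and $\bar b\le1/2$ on its kernel. Thus $E_0=M_1\bar b$ and $1-E_0=M_2(1-\bar b)$ with $\|M_1\|,\|M_2\|\le2$.

By (10), $E_0a\approx a$ and $E_0z\approx0$. Using also the adjoint relations, we get

$$\Delta:=a+mE_0m-E_0\approx0.$$

Let $\mu_1\ge\dots\ge\mu_{2r}$ be the eigenvalues of $mE_0m$ on the range of $m$. The ordered eigenvalues of $a+mE_0m$ are $3r$ ones, the $\mu_i$, and $3r$ zeros. Those of $E_0$ are $4r$ ones and $4r$ zeros. Weyl's inequalities yield

$$\mu_{r+k}\le s_k(\Delta),\qquad1-\mu_{r+1-k}\le s_k(\Delta),\qquad1\le k\le r.$$

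Let $Q$ project onto eigenvectors associated with $\mu_1,\dots,\mu_r$. Then $Q\approx mE_0m$, hence $a+Q\approx E_0$ and $[a+Q,P']\approx0$.

On $\mathbb C^N$, define $F=1_{[1,x-r]}+Q$. It has rank $x$, satisfies the inequalities in (4), and commutes with $1_X$ and $1_W$. By Proposition 1(ii),

$$[F,P]1_X=FP1_X-P1_XF\approx[F,P']1_X=[a+Q,P']1_X\approx0.\qquad∎$$

## Appendix C. Proof of Proposition 3

*The cuts.* Let $x$ be a multiple of $2^j$ with $0<x<N$. For $j\ge4$, let $F_{j,x}$ be given by Proposition 2 with $r=2^{j-4}$. For $j\le3$, let $F_{j,x}=1_{[1,x]}$. Set $F_{j,0}=0$ and $F_{j,N}=1$.

*The network.* We construct unitaries $V_j$, with $V_0=1$, such that $V_jF_{j,x}V_j^*=1_{[1,x]}$ for all multiples $x$ of $2^j$. For $0<x<N$, (4) gives

$$F_{j-1,x-2^{j-1}}\le F_{j,x}\le F_{j-1,x+2^{j-1}}.$$

So $V_{j-1}F_{j,x}V_{j-1}^*$ is a projection of rank $x$ lying between $1_{[1,x-2^{j-1}]}$ and $1_{[1,x+2^{j-1}]}$. A unitary $U_{j,x}$ acting only on $(x-2^{j-1},x+2^{j-1}]$ therefore conjugates it to $1_{[1,x]}$. These intervals are disjoint, and we set $V_j=\big(\prod_xU_{j,x}\big)V_{j-1}$.

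The state at level $j$ is $\Gamma(V_j)\Omega_\nu$, with the qubits grouped in blocks of $2^j$. The isometries divide each block into its two halves, and the disentanglers are the $\Gamma(U_{j,x})^*$. By (F2), this is a MERA with output $\Omega_\nu$.

Consider a block or half-block $(x,x']$ of this state. The projection $E=V_j^*1_{(x,x']}V_j$ is a difference $F'-F$ of two cuts. The cut at a multiple of $2^j$ has level $j$. The cut at an odd multiple $y$ of $2^{j-1}$ has level $j-1$, because the $U_{j,\cdot}$ commute with $1_{[1,y]}$. The covariance of the site is unitarily equivalent to $EPE$ on the range of $E$.

*The commutator.* Let $\ell=x'-x$. If $\ell<32$, (5) is trivial. Otherwise the radii $r,r'$ of the cuts belong to $\{\ell/16,\ell/8\}$. Partition the chain into

- the windows $X=(x-2r,x+2r]$ and $X'=(x'-2r',x'+2r']$;
- the interval $I$ between them;
- the exterior $Y$.

A window is omitted if its cut is at an end of the chain. We have

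$$\begin{aligned}
[E,P]1_X&=-(1-F')P1_X-[F,P]1_X,&\qquad[E,P]1_I&=-(1-E)P1_I,\\
[E,P]1_{X'}&=[F',P]1_{X'}-FP1_{X'},&[E,P]1_Y&=EP1_Y.
\end{aligned}$$

The two commutators on the right are $\approx0$ by (4). Each other term connects an interval of at most $2\ell$ sites to a set at distance at least $\ell/16$, so it is $\approx0$ by Proposition 1(i). Hence $[E,P]\approx0$, and $(1-E)PE\approx0$.

*The spectrum.* Since $EPE-(EPE)^2=EP(1-E)PE$, the eigenvalues of $EPE$ can be ordered so that

$$\min(\lambda_k,1-\lambda_k)\le2\lambda_k(1-\lambda_k)=2s_k\big((1-E)PE\big)^2\le Ce^{-ck}.$$

By (F3), $\operatorname{tr}\rho^\alpha\le\prod_k(1+C^\alpha e^{-c\alpha k})\le e^{C_0/\alpha}$. ∎

## Appendix D. Proof of Proposition 4

We first bound the discarded weight by a Rényi entropy, as in [1]. Let $p_1\ge p_2\ge\cdots$ be the eigenvalues of the reduced state $\rho$ of a site. Since $kp_k^\alpha\le\operatorname{tr}\rho^\alpha$, (5) gives, for $\alpha\le1/2$,

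$$\sum_{k>\chi}p_k\le(\operatorname{tr}\rho^\alpha)^{1/\alpha}\chi^{-(1-\alpha)/\alpha}\le\exp\Big(\frac{C_0}{\alpha^2}-\frac{\log\chi}{2\alpha}\Big).$$

With $\alpha=4C_0/\log\chi$, the right-hand side equals $\delta^2:=\exp\big(-(\log\chi)^2/(16C_0)\big)$.

At each site of dimension $D$, keep the span of the first $\min(\chi,D)$ eigenvectors. The physical qubits are kept entirely. It remains to make the truncated tensors isometric.

The exact network is a sequence of at most $2N$ isometries, the top vector being an isometry defined on $\mathbb C$. Let $V$ be one of them, and let $\psi$ be the exact state to which it is applied. Let $R_{\rm in}$ and $R_{\rm out}$ project onto the tensor products of the kept spaces of its inputs and of its outputs. Then

$$\|(1-R_{\rm in})\psi\|\le2\delta,\qquad\|(1-R_{\rm out})V\psi\|\le2\delta.$$

Moreover $\operatorname{rank}R_{\rm in}\le\operatorname{rank}R_{\rm out}$. For a splitting this is $\min(\chi,D^2)\le\min(\chi,D)^2$, and for a disentangler the ranks are equal. Thus $M=R_{\rm out}VR_{\rm in}$ has a polar decomposition $\widetilde V|M|$ in which $\widetilde V$ is an isometry between the kept spaces. Extend $\widetilde V$ by zero.

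Let $\phi=R_{\rm in}\psi$. Since $(1-|M|)^2\le1-|M|^2$,

$$\|(\widetilde V-M)\phi\|\le\big(\|\phi\|^2-\|M\phi\|^2\big)^{1/2}=\|(1-R_{\rm out})V\phi\|\le4\delta.$$

Also $\|M\phi-V\psi\|\le6\delta$. Hence $\|\widetilde V\psi-V\psi\|\le10\delta$.

The tensors $\widetilde V$ form a MERA of bond dimension $\chi$. As they are contractions, the errors add up to at most $20N\delta$. ∎

## Appendix E. Proof of Proposition 6

*Rank of an interval.* We refine the usual minimal cut argument [2]. Let $q=\log_2\chi$.

An interval of $k$ sites of level $j$ feeds at most $2k+2$ sites of level $j-1$, hence at most $(k+2)2^j$ qubits. The input dimension of an isometry is at most its output dimension. So every site of level $j$, intermediate or not, has dimension at most $2^{\min(q,2^{j+2})}$.

Now take an interval of $k$ sites of level $j$. After deleting at most two end sites, it is the isometric image of an interval of intermediate sites. After deleting at most two of these, the remainder is the isometric image of at most $k/2$ sites of level $j+1$. Isometries preserve the rank of the reduced state, and restoring a deleted site multiplies it by at most the dimension of this site.

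The reduced state of $\Psi$ on $\ell$ consecutive qubits therefore has

$$\log_2\operatorname{rank}\le4\sum_{0\le j\le\log_2\ell}\min(q,2^{j+2})\le4q\Big(5+\log_2\frac\ell q\Big)<45q<\ell-1.$$

Its kernel consequently meets the even-parity subspace, which has dimension $2^{\ell-1}$.

For each interval $((i+1)\ell,(i+2)\ell]$, $1\le i\le m$, we obtain a parity-preserving rank-one projection $\Pi_i$ on its qubits with $\Pi_i\Psi=0$. By (F3) and Proposition 5,

$$\langle\Omega,\Pi_i\Omega\rangle\ge(2^{-6\ell-4})^\ell\ge2^{-7\ell^2}.$$

Since $\|\Psi-\Omega\|\ge\|\Pi_1\Omega\|$, the first inequality in (6) follows.

*Many intervals.* By (F1), $\Pi_i$ is a combination of at most $4^\ell$ even Majorana monomials, with coefficients of modulus at most $1$. Let $i\ne k$. In the covariance of two such monomials, only the Wick pairings that join the two intervals remain. There are at most $(4\ell)^{2\ell}$ of them. Each is bounded by $2/|i-k|$, because $|P(x,y)|\le1/|x-y|$. As $\ell\ge64$,

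$$|\operatorname{Cov}_\Omega(\Pi_i,\Pi_k)|\le\frac{2\cdot16^\ell(4\ell)^{2\ell}}{|i-k|}\le\frac{2^{\ell^2}}{|i-k|}.$$

In the state $\Omega$, the observable $Z=\sum_i\Pi_i$ thus has mean $\bar Z\ge m2^{-7\ell^2}$ and variance at most $3\cdot2^{\ell^2}m(1+\log m)$. Since $Z\Psi=0$,

$$\bar Z\,|\langle\Omega,\Psi\rangle|=|\langle(Z-\bar Z)\Omega,\Psi\rangle|\le(\operatorname{Var}_\Omega Z)^{1/2}.$$

This gives the second inequality. ∎

## Appendix F. Proof of Proposition 8

Let $y=\cos^2(\omega/2)$ and $w=e^{i\omega/2}$, with $|\omega|\le\pi$. By (7) and the parallelogram law,

$$4|A(z)|^2=|1+w|^{4L+2}+|1-w|^{4L+2}=4^{L+1}A(y).\tag{11}$$

Thus $|H_0|^2=4^{K+L}|B|^2f(y)$, where $f(y)=y^KA(y)$.

By (7), $A(u^2)=0$ forces $|1+u|=|1-u|$, so $u$ is imaginary. The roots $t_1,\dots,t_{K+L}$ of $f$ are therefore real and nonpositive. It follows that $t\mapsto1/f(1-t)$ and all its derivatives are positive for $t<1$.

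Let $g$ be the Hermite interpolant of this function at the $t_i$, of degree less than $K+L$. In Newton's form, $g(t)=\sum_k\gamma_k\prod_{i\le k}(t-t_i)$, and the divided differences $\gamma_k$ are positive. Hence $g$ has nonnegative coefficients and $g(0)>0$.

The polynomial $f(1-t)g(t)+f(t)g(1-t)-1$ is divisible by $f(t)$ and, by symmetry, by $f(1-t)$. These are coprime, and its degree is less than $2(K+L)$. It therefore vanishes.

By the Fejér–Riesz theorem, there is a real polynomial $B$ of degree less than $K+L$ with $4^{K+L}|B|^2=2g(1-y)$. It satisfies (8).

Let now $K=L$ and $|\omega|\ge2\pi/3$, that is, $y\le1/4$. We have $f(\frac12)g(\frac12)=\frac12$ and $g(1-y)\le(2-2y)^{2L}g(\frac12)$. Using (7) to bound $A$,

$$|H_0|^2\le\big(8y(1-y)^2\big)^L\frac{A(1/4)}{A(1/2)}\le2\Big(\frac98\Big)^L\Big(\frac{1.5}{1.7}\Big)^{2L}\le2(0.9)^L.$$

So $|H_0|=|G_0|\le\eta/2$, which proves both bounds in (9) on this range. For $|\omega|\le2\pi/3$, (7) and (11) give

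$$|G_0-wH_0|=|H_0|\frac{|1-w|^{2L+1}}{|A(z)|}\le2\sqrt2\,\tan^{2L+1}\frac{|\omega|}4\le\eta.\qquad∎$$

## Appendix G. Proof of Proposition 9

The first step follows [6]. After the change of signs, (3) reads

$$P_\infty=\frac12\begin{bmatrix}1&T^*\\T&1\end{bmatrix},$$

where $T$ is the unitary convolution with $2\pi$-periodic symbol $\tau(\omega)=ie^{-i\omega/2}$, $0<\omega<2\pi$.

We have $\tau(2\omega)=e^{-i\omega/2}\tau(\omega)$ for $0<|\omega|<\pi$, and $\|S_F\|\le\sup|F|$. Hence (9) gives

$$\|TS_{H_0}-S_{G_0}T\|\le\eta,\qquad\|TS_{H_1}-S_{G_1}\|\le\eta,$$

and consequently $\|TW_j-W_j^{\mathrm H}\|\le j\eta$.

Let $m=\min(J,L)$, and let $\Pi$ project onto the two approximation spaces of level $m$. On the range of $W_j$ or of $W_j^{\mathrm H}$, $j\le m$, the operator $P_\infty-P_J$ has norm at most $j\eta/2$. Thus $\|(P_\infty-P_J)(1-\Pi)\|\le m^2\eta$, and

$$|P_\infty(x,y)-P_J(x,y)|\le m^2\eta+\|\Pi e_y\|.$$

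To estimate the last term, we bound the entries of $u=S_{H_0}^mv$ for a unit vector $v$. The dual tree is treated in the same way. Each entry is at most $\frac1{2\pi}\int_{-\pi}^\pi|\widehat u|$.

Since $\|u\|=1$, the frequencies $|\omega|\le\frac{4\pi}32^{-m}$ contribute at most $2^{(1-m)/2}$. For any other frequency, some $k<m$ satisfies $2^k\omega\in\Sigma:=[\frac{2\pi}3,\frac{4\pi}3]+2\pi\mathbb Z$. For a given $k$, the restriction of $\widehat u$ to these frequencies is the transform of

$$S_{H_0}^k\,S_{H_01_\Sigma}\,S_{H_0}^{m-1-k}v,$$

whose norm is at most $\eta$ by (9). Therefore $\|\Pi e_y\|\le2^{(1-m)/2}+m\eta$, and the upper bound follows.

For the converse, a filled mode $v$ of the first level is supported on $8L$ consecutive sites. By Proposition 5,

$$\langle v,(P_J-P_\infty)v\rangle=\|(1-P_\infty)v\|^2\ge2^{-48L-4}.$$

Some entry of $P_J-P_\infty$ thus has modulus at least $2^{-48L-4}/(8L)$. ∎

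## References

[1] F. Verstraete and J. I. Cirac, "Matrix product states represent ground states faithfully," *Phys. Rev. B*, vol. 73, 094423, 2006.

[2] G. Vidal, "Class of quantum many-body states that can be efficiently simulated," *Phys. Rev. Lett.*, vol. 101, 110501, 2008.

[3] G. Evenbly and G. Vidal, "Quantum criticality with the multi-scale entanglement renormalization ansatz," in *Strongly Correlated Systems: Numerical Methods*, Springer, 2013.

[4] I. H. Kim and B. Swingle, "Robust entanglement renormalization on a noisy quantum computer," arXiv:1711.07500, 2017.

[5] G. Evenbly and S. R. White, "Entanglement renormalization and wavelets," *Phys. Rev. Lett.*, vol. 116, 140403, 2016.

[6] J. Haegeman, B. Swingle, M. Walter, J. Cotler, G. Evenbly and V. B. Scholz, "Rigorous free-fermion entanglement renormalization from wavelet theory," *Phys. Rev. X*, vol. 8, 011003, 2018.

[7] F. Witteveen, V. Scholz, B. Swingle and M. Walter, "Quantum circuit approximations and entanglement renormalization for the Dirac field in 1+1 dimensions," *Commun. Math. Phys.*, vol. 389, 2022.

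[8] I. W. Selesnick, "The design of approximate Hilbert transform pairs of wavelet bases," *IEEE Trans. Signal Process.*, vol. 50, no. 5, 2002.

[9] S. Achard, M. Clausel, I. Gannaz and F. Roueff, "New results on approximate Hilbert pairs of wavelet filters with common factors," *Appl. Comput. Harmon. Anal.*, vol. 49, no. 3, 2020.

[10] C. Chaux, J.-C. Pesquet and L. Duval, "Noise covariance properties in dual-tree wavelet decompositions," *IEEE Trans. Inf. Theory*, vol. 53, no. 12, 2007; arXiv:1108.5395.

[11] I. Peschel and V. Eisler, "Reduced density matrices and entanglement entropy in free lattice models," *J. Phys. A*, vol. 42, 504003, 2009.

[12] S. Doplicher and R. Longo, "Standard and split inclusions of von Neumann algebras," *Invent. Math.*, vol. 75, 1984.
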